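\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ls}{\lesssim}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\Dt}{D_\tau}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathsf M}

\title[Expanding solutions of the Euler--Riesz equations]{The sharp range of adiabatic exponents for expanding solutions of the Euler--Riesz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

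\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the Euler--Riesz equations on $\R^d$, with pressure $\rho^\gamma$ and force $\pm\nabla(-\Delta)^{-\sigma/2}\rho$, $0<\sigma<\min\{d,1+\frac d2\}$, for a small initial density and an expanding initial velocity. If the force is repulsive or $\sigma\ge2$, we prove global existence, uniqueness and algebraic decay in $H^s$ for every $s>\frac d2+1$ and every $\gamma>1$. If the force is attractive and $\sigma<2$, we prove the same for
$1<\gamma\le\gamma_*:=1+\frac{2(d-\sigma)}{d(2-\sigma)}$.
This exponent is sharp: for $\gamma>\gamma_*$ the conclusion is false for all large $s$. In the stable range the rescaled density converges, which determines its exact rate of decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns global solutions of the Euler--Riesz equations
\begin{equation}\label{ER}
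\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (x,t)\in\R^d\times\R_+,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+c_P\nabla\rho^\gamma=\lambda\rho\nabla\Lambda^{-\sigma}\rho,
\end{aligned}
\end{equation}
starting from data $(\rho_0,u_0)$. The unknowns are the density $\rho\ge0$ and the velocity $u$, and $\Lambda=(-\Delta)^{1/2}$. We take $\gamma>1$ and $c_P\in\{0,1\}$. The force is attractive for $\lambda=1$ and repulsive for $\lambda=-1$. Throughout,
\[
d\ge1,\qquad 0<\sigma<\min\Big\{d,\,1+\frac d2\Big\}.
\]
This includes the Euler--Poisson system, $\sigma=2$, when $d\ge3$. The bound $\sigma<1+\frac d2$ is natural for an $H^s$ theory, since otherwise the force generated by a nonzero density is not in $L^2$.

The pressureless system arises as a mean-field limit \cite{Ser20}. Local well-posedness and examples of blow-up are due to Choi and Jeong \cite{CJ22}. For irrotational flows near a constant state see \cite{CJL25}, and for finite-energy solutions see \cite{CCCY}.

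Serre \cite{S97} and Grassin \cite{G98} found that the Euler equations have global smooth solutions, for every $\gamma>1$, if the density is small and the initial velocity drives the particles apart. Extensions to interacting fluids have required upper bounds on $\gamma$. Blanc, Danchin, Ducomet and Ne\v{c}asov\'a \cite{BDDN} treated $\sigma=2$ with $\gamma<\min\{\frac53,1+\frac4{d-1}\}$, and Danchin and Ducomet \cite{DD22} treated Riesz forces with $\sigma\ge1$. See \cite{HJ} for expanding Euler--Poisson flows with a physical vacuum boundary.

The closest work is that of Choi, Jung and Lee \cite{CJL}, who reached all $\sigma<\min\{d,2\}$. They solved the pressureless repulsive problem. With pressure, they covered the following ranges:
\begin{itemize}
\item[(i)] $1\le\sigma<2$, $\lambda=\pm1$, and $\gamma<\min\{1+\frac2{\sigma+1},1+\frac{2(d-\sigma)}d\}$ (this condition appears in the proof, \cite[Appendix A]{CJL});
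\item[(ii)] $\sigma<1$, $\lambda=-1$, and $\gamma\le2$, with $\gamma<1+\frac{2(d-\sigma)}{d+\sigma}$ if $d\le2$;
\item[(iii)] $\sigma<1$, $\lambda=1$, and $\gamma\le2-\frac\sigma d$, with $\gamma<1+\frac2{\sigma+2}$ if $d\ge3$.
\end{itemize}
In these three cases the Sobolev exponent must also satisfy
\begin{equation}\label{A3}
\frac2{\gamma-1}\in\N\qquad\text{or}\qquad s<\frac2{\gamma-1}+\sigma-\frac12 .
\end{equation}
Here we determine exactly the exponents $\gamma$ for which a theorem of Serre--Grassin type holds for all $s>\frac d2+1$.

\subsection{Main results}
The reference flow solves the Burgers equation $\pa_tv+v\cdot\nabla v=0$, $v(\cdot,0)=v_0$. We assume that $s>\frac d2+1$ and that the continuous field $v_0$ satisfies
\begin{equation}\label{spec}
\nabla v_0\in L^\infty,\qquad \nabla^2v_0\in H^{s-1},\qquad \inf_{x\in\R^d}\operatorname{dist}\big(\operatorname{Sp}\nabla v_0(x),(-\infty,0]\big)>0,
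\end{equation}
where $\operatorname{Sp}$ denotes the spectrum.

\begin{proposition}[{\cite[Proposition 2.1]{BDDN}}]\label{burgers}
Under \eqref{spec}, the Burgers equation has a global classical solution, and $\nabla v=(1+t)^{-1}\mathbb I_d+(1+t)^{-2}K$, where $K$ is bounded and $\|K(t)\|_{\dot H^\ell}\le C(1+t)^{\frac d2-\ell}$ for $1\le\ell\le s$.
\end{proposition}

We carry two density variables at once: the sound speed of Makino \cite{M86}, and the square root used in \cite{CJL} for the pressureless problem. Thus we set
\[
n=\kappa\rho^{\tg},\qquad m=\sqrt\rho,\qquad \tg=\frac{\gamma-1}2,\qquad\kappa=\frac{\sqrt{c_P\gamma}}{\tg},
\]
and consider
\begin{equation}\label{sym}
\begin{aligned}
&\pa_tn+u\cdot\nabla n+\tg n\nabla\cdot u=0,\qquad \pa_tm+u\cdot\nabla m+\tfrac12m\nabla\cdot u=0,\\
&\pa_tu+u\cdot\nabla u+\tg n\nabla n=\lambda\nabla\Lambda^{-\sigma}m^2 .
\end{aligned}
\end{equation}
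If $c_P=0$, then $n\equiv0$, and we put $\gamma=2$ by convention. We use the notation
\[
A=d(\gamma-1),\qquad B=d-\sigma,\qquad \beta=\min\Big\{\frac\sigma2,1\Big\},\qquad X^s=H^s\times H^{s-\beta}\times H^s .
\]
A \emph{regular solution} is a solution of \eqref{sym} such that $m\ge0$, $n=\kappa m^{\gamma-1}$, and $(n,m,u-v)$ is continuous in time with values in $X^s$. For such a solution, $(\rho,u)=(m^2,u)$ solves \eqref{ER}.

\subsubsection{The stable range}
Our condition on the parameters is
\begin{equation}\label{stable}
\lambda=-1,\qquad\text{or}\qquad\sigma\ge2,\qquad\text{or}\qquad \sigma<2,\ \ c_P=1\ \text{ and }\ \gamma\le\gamma_*:=1+\frac{2(d-\sigma)}{d(2-\sigma)} .
\end{equation}
By the \emph{endpoint case} we mean $\lambda=1$, $\sigma<2$ and $\gamma=\gamma_*$.

\begin{theorem}\label{thm1}
Let $s>\frac d2+1$, and assume \eqref{spec} and \eqref{stable}. Put $\delta=\min\{1,\frac A2,\frac B2\}$; in the endpoint case, let $\delta$ be any smaller positive number. If
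\[
\e:=\|(n_0,m_0,u_0-v_0)\|_{X^s}
\]
is sufficiently small, then \eqref{sym} has a unique global regular solution. It has the following properties.
\begin{enumerate}
\item[(i)] For all $t\ge0$,
\begin{align}
\|(n,u-v)(t)\|_{\dot H^\ell}&\le C\e(1+t)^{\frac d2-\ell-\delta},&&0\le\ell\le s,\label{decay1}\\
\|m(t)\|_{\dot H^\ell}&\le C\e(1+t)^{\frac B2-\ell-\delta},&&0\le\ell\le s-\beta.\label{decay2}
\end{align}
\item[(ii)] As $t\to\infty$, the functions $(1+t)^{\frac d2}m((1+t)\,\cdot\,,t)$ and $(1+t)^{\frac A2}n((1+t)\,\cdot\,,t)$ converge in $H^{s-1}$ to limits $m_\infty$ and $\kappa m_\infty^{\gamma-1}$, and $\|m_\infty\|_{L^2}=\|m_0\|_{L^2}$.
\item[(iii)] For $0\le\ell\le s-2$ we have $\|(u-v)(t)\|_{\dot H^\ell}\le C\e(1+t)^{\frac d2-\ell-\min\{1,A,B\}}$, with an extra factor $\log(2+t)$ if $\min\{A,B\}=1$.
\end{enumerate}
\end{theorem}

The system \eqref{sym} is quadratic, so no noninteger power of an unknown has to be differentiated. This removes \eqref{A3}. The cancellation between $m\in H^{s-\beta}$ and $u-v\in H^s$, discovered in \cite{CJL}, then settles the repulsive case. In the attractive case $m$ enters the energy with the wrong sign, and for $\gamma>2$ it is much larger than $n$ near vacuum. We factor the Jacobian of the flow out of both $n$ and $m$, and prove a weighted interpolation inequality that bounds the increments of $\|m\|_{H^{s-\beta}}$. Restarting the factorization on each dyadic time interval allows us to reach $\gamma=\gamma_*$.

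\begin{remark}
\begin{enumerate}
\item[(i)] Let $\rho_0\not\equiv0$, $1\le p\le\infty$ and $0\le\ell\le s-1$. By Theorem \ref{thm1}(ii), the quantities
\[
t^{d(1-\frac1p)}\|\rho(t)\|_{L^p},\qquad t^\ell\|m(t)\|_{\dot H^\ell},\qquad t^{\ell+\frac{A-d}2}\|n(t)\|_{\dot H^\ell}\quad(\text{if }c_P=1)
\]
have finite positive limits. These decay rates are therefore exact.
\item[(ii)] For $c_P=0$, Theorem \ref{thm1} contains \cite[Theorem 1.1]{CJL}, which in our notation needs $s>\max\{2,\frac d2+1\}+\frac\sigma2$. For $\sigma=2$ it covers the Euler--Poisson system with either sign and any $\gamma>1$.
\item[(iii)] Small multiples of a Gaussian are admissible densities for all $\gamma$ and $s$. So are small multiples of a bump function whose positive powers are all smooth.
\end{enumerate}
\end{remark}

\subsubsection{The unstable range}
The bounds \eqref{decay1}--\eqref{decay2} imply $\|(n,m,u-v)((1+t)\,\cdot\,,t)\|_{X^s}\le C\e$. Outside \eqref{stable}, even a polynomially growing bound is impossible.

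\begin{theorem}\label{thm2}
Suppose that \eqref{stable} fails, that is, $\lambda=1$, $\sigma<2$, and either $c_P=0$ or $\gamma>\gamma_*$. Let $v_0(x)=x$ and $L>0$. There is $s_0=s_0(d,\sigma,\gamma,L)$ with the following property. For every $s\ge s_0$ there are data $(n_0,m_0,u_0-v_0)\in C_c^\infty$, arbitrarily small in $X^s$, for which no global regular solution satisfies
\begin{equation}\label{poly}
\|(n,m,u-v)((1+t)\,\cdot\,,t)\|_{X^s}\le L(1+t)^L\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

Thus the conclusion of Theorem \ref{thm1} holds for all $s>\frac d2+1$ if and only if \eqref{stable} holds. We do not decide the case $\frac d2+1<s<s_0$ above the threshold, nor whether the solutions in Theorem \ref{thm2} blow up in finite time.

The threshold comes from the Jeans instability. At constant density the dispersion relation is $\omega^2=\gamma\rho^{\gamma-1}|\xi|^2-\rho|\xi|^{2-\sigma}$, so the largest growth rate is of order $\rho^{\eta/\sigma}$, where
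\begin{equation}\label{eta}
\eta=1-(\gamma-1)\Big(1-\frac\sigma2\Big).
\end{equation}
For $\rho\sim t^{-d}$ this rate is $O(1/t)$ exactly when $\gamma\le\gamma_*$. To prove Theorem \ref{thm2} we follow a travelling wave packet. Its wave action \cite{W74} is almost conserved, and this forces the packet to be large at one end of the time interval on which it is unstable. The general method of contradicting an assumed bound by microlocalization goes back to Lax and Mizohata; see \cite{Me05} for nonlinear versions.

\subsubsection{Data controlled by the sound speed alone}
Theorem \ref{thm1} assumes $m_0\in H^{s-\beta}$, and this does not always follow from $n_0\in H^s$ and \eqref{A3}. Our last result uses the class of data of \cite{CJL}.

\begin{theorem}\label{thm3}
Let $c_P=1$, $\sigma<2$, $1<\gamma\le2$ and $s>\frac d2+1$, and assume \eqref{A3} and \eqref{spec}. Let $0<\delta\le\min\{1,\frac A2\}$, put $\alpha=B-A(1-\frac\sigma2)-\sigma\delta$, and suppose that one of the following holds:
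\begin{enumerate}
\item[(a)] $\sigma\ge1$ and $\alpha+\delta>0$;
\item[(b)] $\sigma<1$, $\lambda=-1$, $\delta\le\frac B2$ and $\alpha+\delta>0$;
\item[(c)] $\sigma<1$, $\lambda=1$, and either $\alpha>0$ or $A=B=2\delta$.
\end{enumerate}
If $\e:=\|(n_0,u_0-v_0)\|_{H^s}$ is sufficiently small, then the equations for $(n,u)$ in \eqref{sym}, with $m^2=(n/\kappa)^{1/\tg}$, have a unique solution with $(n,u-v)\in C(\R_+;H^s)$. It satisfies \eqref{decay1}.
\end{theorem}

\begin{remark}
A suitable $\delta$ exists whenever $\gamma<\gamma_*$, hence for all $\gamma\le2$ if $d\ge3$. The ranges {\rm(i)--(iii)} of \cite{CJL} are included, together with the decay rates obtained there:
\begin{itemize}
\item In {\rm(i)}, take $\delta=\min\{1,\frac A2\}$. Then $\alpha+\delta\ge B-\frac A2>0$.
\item In {\rm(ii)}, take $\delta=\min\{1,\frac A2,\frac B2\}$. Then $\alpha+\delta>0$, because $A(1-\frac\sigma2)\le B$ if $d\ge2$ and $A\le\frac32B$ if $d=1$.
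\item In {\rm(iii)}, take $\delta=\min\{1,\frac A2\}$. Then $A\le B$ and $\alpha=B-A+\sigma(\frac A2-\delta)$, so {\rm(c)} holds.
\end{itemize}
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:2} contains the Sobolev inequalities and a change of variables. Theorem \ref{thm1} is proved in Section \ref{sec:3}, Theorem \ref{thm2} in Section \ref{sec:4}, and Theorem \ref{thm3} in Appendix \ref{app}.

\section{Preliminaries}\label{sec:2}

We write $J=(1-\Delta)^{1/2}$ and $\|f\|_\mu=\|J^\mu f\|_{L^2}$, so that $\|f\|_{\mu+1}^2=\|f\|_\mu^2+\|\nabla f\|_\mu^2$. The $L^2$ inner product is $\la\cdot,\cdot\ra$. We put $r=s-1$ and note that $r>\frac d2>\beta$. Since $|\xi|^{1-\sigma}$ is locally square integrable, separating low and high frequencies gives
\begin{equation}\label{riesz}
\|\nabla\Lambda^{-\sigma}f\|_{\mu+\sigma-1}+\|\nabla(\Lambda^{-\sigma}-J^{-2\beta})f\|_{\mu+1}\ls\|f\|_{L^1}+\|f\|_\mu\qquad(\mu\in\R).
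\end{equation}
The next lemma is standard. We include its proof because the exact range of indices matters.

\begin{lemma}\label{comm}
Let $s_1+s_2\ge0$ and $\mu<s_1+s_2-\frac d2$.
\begin{enumerate}
\item[(i)] If $\mu\le\min\{s_1,s_2\}$, then $\|fg\|_\mu\ls\|f\|_{s_1}\|g\|_{s_2}$.
\item[(ii)] Let $|p(\xi)|+\la\xi\ra|\nabla p(\xi)|\ls\la\xi\ra^k$. If $\max\{\mu,\mu-k\}\le s_1$, $\mu\le s_2+1$ and $k\le s_1+s_2$, then
\[
\|[p(D),f]g\|_{\mu-k}\ls\|f\|_{s_1}\|g\|_{s_2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2$ be the frequencies of $f,g$, and let $\xi=\xi_1+\xi_2$. The two largest of $\la\xi\ra,\la\xi_1\ra,\la\xi_2\ra$ are comparable; call the smallest $\varsigma$. Since $\la\cdot\ra^{\mu-s_1-s_2}\in L^2$, by duality and the Cauchy--Schwarz inequality it is enough to bound the weighted kernel by $C\varsigma^{\mu-s_1-s_2}$.

In (i) the kernel is $\la\xi\ra^\mu\la\xi_1\ra^{-s_1}\la\xi_2\ra^{-s_2}$, and the bound follows from $s_1+s_2\ge0$ and $\mu\le s_1,s_2$. In (ii) it is
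\[
\la\xi\ra^{\mu-k}|p(\xi)-p(\xi_2)|\la\xi_1\ra^{-s_1}\la\xi_2\ra^{-s_2}.
\]
If $|\xi_1|\le\frac12|\xi_2|$, this is at most $C\la\xi_2\ra^{\mu-1-s_2}\la\xi_1\ra^{1-s_1}$, and we use $\mu\le s_2+1$. Otherwise $\la\xi_1\ra$ is comparable to the largest frequency, and we estimate $p(\xi)$ and $p(\xi_2)$ separately. When $\la\xi_2\ra\le\la\xi\ra$ we use $\max\{\mu,\mu-k\}\le s_1$. When $\la\xi\ra\le\la\xi_2\ra$ we use $\max\{0,k\}\le s_1+s_2$.
\end{proof}

In particular, functions in $H^r$ are multipliers of $H^\mu$ for $|\mu|\le r$. By Moser's composition estimate, if $F$ is smooth and $\psi$ lies in a bounded set of $H^r$, then
\begin{equation}\label{mult}
\|F(\psi)f\|_\mu\le\big(|F(0)|+C\|\psi\|_r\big)\|f\|_\mu,\qquad|\mu|\le r.
\end{equation}
The following inequality is our tool for attractive forces.

\begin{lemma}\label{interp}
Let $\sigma<2$. Suppose that $f\in H^{s-\beta}$ and $g\in H^s$ satisfy $|f|\le\kappa_0|g|^{1-\beta}$ pointwise. If $G\in H^{r-1}$ and $gG\in H^r$, then
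\[
\|fG\|_{r-\beta}\ls\kappa_0\big(\|gG\|_r+\|g\|_s\|G\|_{r-1}\big)^{1-\beta}\|G\|_{r-1}^\beta+\|f\|_{s-\beta}\|G\|_{r-1}.
\]
\end{lemma}

\begin{proof}
Let $(\Delta_j)_{j\ge0}$ be an inhomogeneous Littlewood--Paley decomposition, and let $0\le\mu\le r$. Apply Lemma \ref{comm}(ii), with $k=\mu$, $s_1=\mu+1$ and $s_2=r-1$, to the finite sums $p(D)=\sum_j\pm2^{j\mu}\Delta_j$. Averaging over the signs gives
\begin{equation}\label{lp}
\sum_j4^{j\mu}\|[\Delta_j,\phi]G\|_0^2\ls\|\phi\|_{\mu+1}^2\|G\|_{r-1}^2 .
\end{equation}
By H\"older's inequality,
\[
2^{j(r-\beta)}\|f\Delta_jG\|_0\le\kappa_0\big(2^{jr}\|g\Delta_jG\|_0\big)^{1-\beta}\big(2^{j(r-1)}\|\Delta_jG\|_0\big)^\beta .
\]
Take the $\ell^2$ norm in $j$ and use H\"older's inequality again. It remains to move $f$ and $g$ inside $\Delta_j$, which is done by \eqref{lp} with $(\phi,\mu)=(f,r-\beta)$ and $(g,r)$.
\end{proof}

Next we compactify time by the pseudo-conformal change of variables. It was used for the Euler equations by Serre \cite{S97}; see \cite{FOPW} for a similar use in kinetic theory. Put
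\[
\tau=\frac t{1+t}\in[0,1),\qquad T=1-\tau=\frac1{1+t},\qquad z=Tx,
\]
and write
\begin{equation}\label{change}
n=T^{\frac A2}\hat n(z,\tau),\qquad m=T^{\frac d2}\hat m(z,\tau),\qquad v=z+TV(z,\tau),\qquad u-v=TW(z,\tau).
\end{equation}
We drop the hats from now on. With $U=V+W$ and $\Dt=\pa_\tau+U\cdot\nabla_z$, we have $\pa_t+u\cdot\nabla_x=T^2\Dt$. Hence $\pa_\tau V+V\cdot\nabla V=0$, and \eqref{sym} becomes the case $\nu=0$ of
\begin{equation}\label{res}
\begin{aligned}
&\Dt n+\tg n\nabla\cdot U=0,\qquad \Dt m+\tfrac12m\nabla\cdot U=0,\\
&\Dt W+W\cdot\nabla V+a\tg n\nabla n=\lambda b\nabla\Lambda^{-\sigma}m^2+\nu\Delta W,
\end{aligned}
\qquad\quad a=T^{A-2},\quad b=T^{B-2}.
\end{equation}
The viscosity $\nu\ge0$ will be used to construct solutions.

Since $\nabla V(z,\tau)=K(z/T,t)$, Proposition \ref{burgers} bounds $\nabla V$ in $L^\infty$ and $\nabla^2V$ in $H^{s-1}$, uniformly in $\tau$. Also $|V|\ls1+|z|$, because $V$ is constant along the line $z=\tau v_0(0)$. Splitting frequencies, we see that $V$ is the sum of a field in $H^{s+1}$ and a field whose derivatives of positive order are all bounded. Thus $\nabla V$ is a multiplier of $H^\mu$ for $|\mu|\le s$, and so is $\nabla^2V$ for $|\mu|\le r$.

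Let $J_\theta^\mu=J^\mu(1-\theta\Delta)^{-1/2}$. Lemma \ref{comm}(ii) with $k=\mu$, $s_1=s$, $s_2=\mu-1$, together with the symbolic calculus for the smooth part of $V$, gives
\begin{equation}\label{trcomm}
\|[J_\theta^\mu,U]\cdot\nabla f\|_0\ls(1+\|W\|_s)\|f\|_\mu,\qquad -r\le\mu\le s,
\end{equation}
uniformly in $\theta\in[0,1]$. We will use the usual consequence of this bound (see \cite[Chapter 3]{BCD}). If $W\in L^1H^s$, $F\in L^1H^\mu$ and $f(\tau')\in H^\mu$, then $\Dt f=F$ has a unique solution. It is continuous in $H^\mu$, and
\begin{equation}\label{transp}
\|f(\tau)\|_\mu\le\exp\Big(C\Big|\int_{\tau'}^\tau(1+\|W\|_s)\Big|\Big)\Big(\|f(\tau')\|_\mu+\Big|\int_{\tau'}^\tau\|F\|_\mu\Big|\Big).
\end{equation}
If $W=0$, these statements hold for $|\mu|\le s$.

\section{Euler--Riesz system in the stable range}\label{sec:3}

In this section, a \emph{solution} of \eqref{res} on $[0,\tau_1]$, $\tau_1<1$, is weakly continuous in $X^s$ and satisfies $m\ge0$ and $n=\kappa m^{\gamma-1}$. If $\nu>0$, we also require $W\in L^2H^{s+1}$.

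\subsection{A priori estimates}
\subsubsection{$X^s$ bound estimates}
For $Y=(N,M,Z)$, define
\[
|Y|_\mu^2=a\|N\|_\mu^2+4b\|M\|_{\mu-\beta}^2+\|Z\|_\mu^2,\qquad E_\mu(Y)=a\|N\|_\mu^2-4\lambda b\|M\|_{\mu-\beta}^2+\|Z\|_\mu^2 .
\]
Both derivatives and differences of solutions satisfy a linear system of the form
\begin{equation}\label{lin}
\begin{aligned}
&\Dt N+\tg n\nabla\cdot Z=F_1,\qquad\Dt M+\tfrac12m\nabla\cdot Z=F_2,\\
&\Dt Z+a\tg n\nabla N-2\lambda b\nabla\Lambda^{-\sigma}(mM)-\nu\Delta Z=F_3 .
\end{aligned}
\end{equation}

\begin{lemma}\label{linear}
Let $(n,m,W)\in L^\infty(0,\tau_1;X^s)$ and $F\in L^1(0,\tau_1;X^r)$. Let $Y$ be a solution of \eqref{lin} that is weakly continuous in $X^r$, with $Z\in L^2H^{r+1}$ if $\nu>0$. Then $E_r(Y)$ is absolutely continuous, and
\[
\Big|\frac d{d\tau}E_r(Y)-a'\|N\|_r^2+4\lambda b'\|M\|_{r-\beta}^2+2\nu\|\nabla Z\|_r^2\Big|\ls\big(1+|(n,m,W)|_s\big)|Y|_r^2+|F|_r|Y|_r .
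\]
The constant does not depend on $\nu$ or $\tau_1$.
\end{lemma}

\begin{proof}
For $\theta>0$, the functions $J_\theta^rN$, $J_\theta^{r-\beta}M$ and $J_\theta^rZ$ solve transport equations with right-hand sides in $L^1L^2$, so we may differentiate their $L^2$ norms. The transport terms are controlled by \eqref{trcomm}. Put $p_\mu=(J_\theta^\mu)^2$. After integration by parts, the pressure terms contribute
\[
2a\tg\Big(\la[p_r,n]N,\nabla\cdot Z\ra+\la p_r(N\nabla n),Z\ra\Big),
\]
and the interaction terms contribute
\[
-4\lambda b\Big(\la[p_{r-\beta},m]M,\nabla\cdot Z\ra-\la p_r\nabla(\Lambda^{-\sigma}-J^{-2\beta})(mM),Z\ra\Big).
\]
For $\beta'\in\{0,\beta\}$, Lemma \ref{comm}(ii) with $k=2r-2\beta'$, $\mu=s-2\beta'$, $s_1=s-\beta'$ and $s_2=r-\beta'$ yields
\[
\|[p_{r-\beta'},f]g\|_{1-r}\ls\|f\|_{s-\beta'}\|g\|_{r-\beta'},
\]
uniformly in $\theta$. Moreover, $\|N\nabla n\|_r\ls\|n\|_s\|N\|_r$, and, since $r>\beta$,
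\[
\|mM\|_{L^1}+\|mM\|_{r-\beta}\ls\|m\|_{s-\beta}\|M\|_{r-\beta}.
\]
By \eqref{riesz}, the two contributions are therefore bounded by
\[
C\big(a\|n\|_s\|N\|_r+b\|m\|_{s-\beta}\|M\|_{r-\beta}\big)\|Z\|_r\ls|(n,m,W)|_s|Y|_r^2 .
\]
We integrate over an arbitrary subinterval and let $\theta\to0$.
\end{proof}

\begin{lemma}\label{energy}
Let $(n,m,W)$ solve \eqref{res}, and put $\mathcal E=E_s(n,m,W)$ and $\mathcal H=|(n,m,W)|_s$. Then $\mathcal E$ is absolutely continuous, and
\[
\big|\mathcal E'-a'\|n\|_s^2+4\lambda b'\|m\|_{s-\beta}^2+2\nu\|\nabla W\|_s^2\big|\ls(1+\mathcal H)\mathcal H^2 .
\]
\end{lemma}

\begin{proof}
The triple $(n,m,W)$ solves \eqref{lin} with
\[
F=-\big(\tg n\nabla\cdot V,\ \tfrac12m\nabla\cdot V,\ W\cdot\nabla V+\lambda b\nabla\Lambda^{-\sigma}m^2\big).
\]
Its derivative $\pa_i(n,m,W)$ solves \eqref{lin} with
\begin{equation}\label{sources}
\begin{aligned}
F_1&=-\pa_iU\cdot\nabla n-\tg\,\pa_in\,\nabla\cdot U-\tg n\,\pa_i\nabla\cdot V,\\
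F_2&=-\pa_iU\cdot\nabla m-\tfrac12\pa_im\,\nabla\cdot U-\tfrac12m\,\pa_i\nabla\cdot V,\\
F_3&=-\pa_iU\cdot\nabla W-\pa_i(W\cdot\nabla V)-a\tg\,\pa_in\nabla n .
\end{aligned}
\end{equation}
In each case $|F|_r\ls(1+\mathcal H)\mathcal H$, by Lemma \ref{comm}(i) and \eqref{riesz}. We add the $d+1$ estimates given by Lemma \ref{linear}.
\end{proof}

\subsubsection{The attractive interaction}
Let $\sigma<2$, $c_P=1$ and $\gamma\le\gamma_*$. The last condition is equivalent to
\begin{equation}\label{crit}
A(1-\beta)\le B,
\end{equation}
and it implies that the exponent in \eqref{eta} satisfies $\eta\ge\sigma/d>0$. Given a solution and a time $\tau'$, define
\begin{equation}\label{factor}
\Dt\psi=-\nabla\cdot W,\quad\psi(\tau')=0,\qquad n^\flat=e^{-\tg\psi}n,\qquad m^\flat=e^{-\psi/2}m .
\end{equation}
Then
\begin{equation}\label{flat}
\Dt n^\flat=-\tg n^\flat\nabla\cdot V,\qquad\Dt m^\flat=-\tfrac12m^\flat\nabla\cdot V,\qquad m^\flat=\kappa^{\beta-1}(m^\flat)^\eta(n^\flat)^{1-\beta}.
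\end{equation}
These transport equations do not contain $\nabla\cdot W$, so they lose no derivatives.

\begin{lemma}\label{incr}
Let $\sigma<2$, $c_P=1$ and $\gamma\le\gamma_*$. Let $(n,m,W)$ solve \eqref{res}, and put $I=|\int_{\tau'}^\tau\|W\|_s|$. Then
\[
\|m(\tau)\|_{s-\beta}\le\big(1+C|\tau-\tau'|+CI\big)\|m(\tau')\|_{s-\beta}+C\|m(\tau')\|_{L^\infty}^\eta\big(\|n(\tau)\|_s+\|n(\tau')\|_s\big)^{1-\beta}I^\beta,
\]
where $C$ depends on the solution only through an upper bound for $I$.
\end{lemma}

\begin{proof}
By \eqref{transp} and \eqref{flat}, at time $\tau$ we have $\|m^\flat\|_{L^\infty}\ls\|m(\tau')\|_{L^\infty}$ and
\[
\|\psi\|_r\ls I,\qquad\|n^\flat\|_s\ls\|n(\tau')\|_s,\qquad\|m^\flat\|_{s-\beta}\le(1+C|\tau-\tau'|+CI)\|m(\tau')\|_{s-\beta}.
\]
Differentiating \eqref{factor} gives
\[
\tg n^\flat\nabla\psi=e^{-\tg\psi}\nabla n-\nabla n^\flat,\qquad(m,\nabla m)=e^{\psi/2}\big(m^\flat,\nabla m^\flat+\tfrac12m^\flat\nabla\psi\big).
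\]
Hence \eqref{mult} yields
\[
\|n^\flat\nabla\psi\|_r\ls\|n(\tau)\|_s+\|n(\tau')\|_s,\qquad\|m\|_{s-\beta}\le(1+CI)\big(\|m^\flat\|_{s-\beta}+\|m^\flat\nabla\psi\|_{r-\beta}\big).
\]
We estimate the last norm by Lemma \ref{interp} with $f=m^\flat$, $g=n^\flat$ and $G=\nabla\psi$. By \eqref{flat} we may take $\kappa_0=C\|m(\tau')\|_{L^\infty}^\eta$.
\end{proof}

\subsubsection{Temporal decay estimates}
Define
\begin{equation}\label{PQ}
P=T^{A-2\delta}\|n\|_s^2+T^{2-2\delta}\|W\|_s^2,\qquad Q=4T^{B-2\delta}\|m\|_{s-\beta}^2,\qquad P^*(\tau)=\sup_{[0,\tau]}P .
\end{equation}

\begin{proposition}\label{apriori}
Under the assumptions of Theorem \ref{thm1}, every solution of \eqref{res} in $C([0,\tau_1];X^s)$ satisfies $P+Q\le C\e^2$, where $C$ does not depend on $\nu$ or $\tau_1$.
\end{proposition}

\begin{proof}
By continuity it suffices to prove the bound under the assumption $P+Q\le1$. Then $\mathcal H\le T^{\delta-1}$, which is integrable on $[0,1]$. So \eqref{transp} and Gr\"onwall's lemma give
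\begin{equation}\label{low}
\|n\|_r+\|m\|_r\ls\e .
\end{equation}
Let $c_0=\min\{A,2\}-2\delta\ge0$. Since $P-\lambda Q=T^{2-2\delta}\mathcal E$ and $T'=-1$, Lemma \ref{energy} gives
\begin{equation}\label{ode}
(P-\lambda Q)'+\frac{c_0}TP\le\lambda\frac{B-2\delta}TQ+CT^{\delta-1}(P+Q).
\end{equation}
If $\lambda=-1$, Gr\"onwall's lemma finishes the proof, because $B\ge2\delta$.

Let $\lambda=1$. We claim that
\begin{equation}\label{Qbound}
Q\ls(\e^2+\e^{2\eta}P^*)T^{c_1},
\end{equation}
where $c_1\ge0$, and $c_1>0$ unless $B=2\delta$ or we are in the endpoint case. If $\sigma\ge2$, then $s-\beta=r$, and \eqref{Qbound} follows from \eqref{low}; note that $\eta\ge1$ in this case.

If $\sigma<2$, put $T_j=2^{-j}$ and apply Lemma \ref{incr} on the successive time intervals $T_{j+1}\le T\le T_j$, the last one being cut off at $\tau$. On the $j$th interval,
\[
I\ls(P^*)^{\frac12}T_j^\delta\le T_j^\delta,\qquad\|n\|_s\ls(P^*)^{\frac12}T_j^{\delta-\frac A2},\qquad\|m\|_{L^\infty}\ls\e .
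\]
The product $\prod_j(1+CT_j^\delta)$ converges, and therefore
\[
\|m(\tau)\|_{s-\beta}\ls\e+\e^\eta(P^*)^{\frac12}\sum_{T_j\ge T}T_j^{\delta-\frac{A(1-\beta)}2}.
\]
Let $x_1=\frac B2-\delta$ and $x_2=\frac12(B-A(1-\beta))$. Both are nonnegative by \eqref{crit}, and they are not both zero by the choice of $\delta$. Hence
\[
T^{x_1}\sum_{T_j\ge T}T_j^{x_2-x_1}\ls T^{\frac12\min\{x_1,x_2\}},
\]
which proves \eqref{Qbound} with $c_1=\min\{x_1,x_2\}$.

By \eqref{ode}, the function $y=P-Q$ satisfies
\[
y'+\Big(\frac{c_0}T-CT^{\delta-1}\Big)y\le\Big(\frac{B-2\delta}T+2CT^{\delta-1}\Big)Q .
\]
Integrating and inserting \eqref{Qbound}, we obtain
\[
y(\tau)\le C\e^2+C\big(\e^2+\e^{2\eta}P^*(\tau)\big)\int_T^1\Big(\frac TS\Big)^{c_0}\Big(\frac{B-2\delta}S+S^{\delta-1}\Big)S^{c_1}\,dS .
\]
The integral is bounded if $B=2\delta$ or $c_1>0$. It is also bounded in the endpoint case, since then $c_0>0$. As $P=y+Q$, it follows that $P^*\ls\e^2+\e^{2\eta}P^*$. For small $\e$ this gives $P+Q\ls\e^2$.
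\end{proof}

\subsubsection{Difference estimates}
\begin{lemma}\label{diff}
Assume \eqref{stable}. For $i=1,2$, let $(n_i,m_i,W_i)$ solve \eqref{res} on $[0,\tau_1]$ with viscosity $\nu_i$ and the same initial data. Their difference $Y=(N,M,Z)$ satisfies
\[
\sup_{[0,\tau_1]}\|Y\|_{X^r}^2\le C\mathcal R,\qquad\mathcal R:=\sum_{i=1,2}\nu_i^2\int_0^{\tau_1}\|\nabla W_i\|_s^2\,d\tau,
\]
where terms with $\nu_i=0$ are omitted, and $C$ depends on $\tau_1$ and on the $L^\infty X^s$ norms of the two solutions.
\end{lemma}

\begin{proof}
The difference solves \eqref{lin} with $\nu=0$, coefficients $(n_1,\frac12(m_1+m_2),W_1)$, and
\begin{equation}\label{diffsrc}
\begin{gathered}
F_1=-Z\cdot\nabla n_2-\tg N\nabla\cdot U_2,\qquad F_2=-Z\cdot\nabla m_2-\tfrac14M\nabla\cdot(U_1+U_2),\\
F_3=-Z\cdot\nabla U_2-a\tg N\nabla n_2+\nu_1\Delta W_1-\nu_2\Delta W_2 .
\end{gathered}
\end{equation}
Lemma \ref{linear} gives $E_r(Y(\tau))\le C\mathcal R+C\int_0^\tau\|Y\|_{X^r}^2$. If $\lambda=-1$, we conclude by Gr\"onwall's lemma. If $\lambda=1$, the same argument applies, after Young's inequality, once we show that
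\begin{equation}\label{coerc}
\|M\|_{r-\beta}\ls(\|N\|_r+I)^{1-\beta}I^\beta,\qquad I:=\int_0^\tau\|Z\|_r .
\end{equation}
For $\sigma\ge2$ we have $\beta=1$, and \eqref{coerc} is the transport estimate for $M$ in $H^{r-1}$.

For $\sigma<2$, apply \eqref{factor} with $\tau'=0$ to both solutions, and put $G=\psi_1-\psi_2$. The transport equations for $n_1^\flat-n_2^\flat$, $m_1^\flat-m_2^\flat$ and $G$ have the sources $-Z\cdot\nabla n_2^\flat$, $-Z\cdot\nabla m_2^\flat$ and $-\nabla\cdot Z-Z\cdot\nabla\psi_2$. Hence
\[
\|n_1^\flat-n_2^\flat\|_r+\|m_1^\flat-m_2^\flat\|_{r-\beta}+\|G\|_{r-1}\ls I .
\]
For $c>0$, write $e^{c\psi_1}-e^{c\psi_2}=e_cG$, where $e_c$ is a smooth positive function of $(\psi_1,\psi_2)$. Then
\[
N=e_{\tg}\,n_1^\flat G+e^{\tg\psi_2}(n_1^\flat-n_2^\flat),\qquad M=e_{1/2}\,m_1^\flat G+e^{\psi_2/2}(m_1^\flat-m_2^\flat).
\]
By \eqref{mult}, $\|n_1^\flat G\|_r\ls\|N\|_r+I$ and $\|M\|_{r-\beta}\ls\|m_1^\flat G\|_{r-\beta}+I$. Lemma \ref{interp} now gives \eqref{coerc}.
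\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{ssec:proof}

\noindent$\bullet$ (Global-in-time existence) First fix $\nu>0$. Given $W\in L^\infty H^s\cap L^2H^{s+1}$, solve the first two equations of \eqref{res}. Since $\nabla\cdot W\in L^2H^s$, we get $n\in CH^s$ and $m\in CH^{s-\beta}$. The relations $m\ge0$ and $n=\kappa m^{\gamma-1}$ are preserved along characteristics. Then solve
\[
\pa_\tau\widetilde W+V\cdot\nabla\widetilde W-\nu\Delta\widetilde W=-W\cdot\nabla U-a\tg n\nabla n+\lambda b\nabla\Lambda^{-\sigma}m^2,\qquad\widetilde W(0)=u_0-v_0 .
\]
The right-hand side is bounded in $H^{s-1}$. On an interval of length $\tau_0$, a source in $L^\infty H^{\mu-1}$ contributes at most $C_\nu\tau_0^{1/2}$ times its norm to the norm of $\widetilde W$ in $L^\infty H^\mu\cap L^2H^{\mu+1}$. Taking $\mu=s$, we see that $W\mapsto\widetilde W$ preserves a large ball if $\tau_0$ is small. Taking $\mu=r$, and estimating the differences of $(n,m)$ in $H^r\times H^{r-\beta}$ by \eqref{transp}, we see that it is a contraction on this ball in the lower norm.

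This gives a solution in $CX^s$, which can be continued as long as $\tau<1$ and its $X^s$ norm stays bounded. By Proposition \ref{apriori} it exists on $[0,1)$. By Lemma \ref{energy}, $\nu\int_0^{\tau_1}\|\nabla W\|_s^2\le C(\tau_1)$ for each $\tau_1<1$.

Lemma \ref{diff} shows that these solutions converge in $C([0,\tau_1];X^r)$ as $\nu\to0$. The limit solves \eqref{res} with $\nu=0$, is weakly continuous in $X^s$, and satisfies $P+Q\le C\e^2$. By Lemma \ref{energy}, $\mathcal E$ is continuous. If $\lambda=-1$, this gives strong continuity in $X^s$. If $\lambda=1$, we first observe that $m$ is continuous in $H^{s-\beta}$. For $\sigma\ge2$ this follows from its transport equation. For $\sigma<2$ it follows from weak continuity and Lemma \ref{incr}, which gives $\limsup_{\tau\to\tau'}\|m(\tau)\|_{s-\beta}\le\|m(\tau')\|_{s-\beta}$. Hence $a\|n\|_s^2+\|W\|_s^2$ is continuous, and so $(n,W)$ is continuous in $H^s$.

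\medskip
\noindent$\bullet$ (Temporal decay) By \eqref{change}, the bound $P+Q\le C\e^2$ gives (i). Since $\int_0^1\|W\|_s\,d\tau<\infty$, the transport equations for $n$ and $m$ have solutions in $C([0,1];H^r)$, the endpoint included. Together with the conservation of $\|m\|_{L^2}$, this proves (ii). Finally, \eqref{transp}, \eqref{low} and \eqref{riesz} give
\[
\|W(\tau)\|_{s-2}\ls\e+\e^2\int_0^\tau(a+b),
\]
which is (iii).

\medskip
\noindent$\bullet$ (Uniqueness) This is Lemma \ref{diff} with $\nu_1=\nu_2=0$. \qed

\section{Euler--Riesz system in the unstable range}\label{sec:4}

We now prove Theorem \ref{thm2}. Here $V=0$ and $\nu=0$. The data depend on a frequency $k\to\infty$, and we write $h=1/k$ and $\sM=\sM_0\log k$. We will choose $\sM_0$ first, then $s$, and then $k$. In this section, the constants $c,C>0$ depend only on $d,\sigma,\gamma,L$, and \emph{not on $s$ or $\sM_0$}. The constants implicit in $\ls$ and $O(\cdot)$ may depend on $s$ and $\sM_0$, but not on $k$ or $\tau$.

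\subsection{Choice of the data}
If $c_P=0$, put $T_*=1$. Otherwise put
\[
T_*=\min\Big\{1,\ \big(\eta_0\sM^{4-2\gamma}k^{(2-\sigma)(\gamma-1)-2}\big)^{\frac1{\sigma(\gamma-1)}}\Big\},
\]
where $\eta_0=\eta_0(d,\sigma,\gamma)>0$ is a small constant fixed below. Let
\[
\bar\rho=\sM^2k^{\sigma-2}T_*^{-B},\qquad\Gamma=\frac{\sM}{T_*},\qquad a_k=c_P\bar\rho^{\,\gamma-1}k^2a,\qquad b_k=\bar\rho k^{2-\sigma}b .
\]
Since $A-B(\gamma-1)=\sigma(\gamma-1)$, we have
\begin{equation}\label{akbk}
b_k=\Gamma^2(T/T_*)^{B-2},\qquad a_k\le\eta_0\Gamma^2(T/T_*)^{A-2},\quad\text{with equality if }T_*<1 .
\end{equation}
Up to logarithmic factors, $\bar\rho$ is either $k^{\sigma-2}$ or, when $T_*<1$, the power of $k$ with exponent $\frac{2B-(2-\sigma)A}{\sigma(\gamma-1)}$. This exponent is negative precisely because $\gamma>\gamma_*$, and the same inequality gives $A>B$. Thus, for large $k$,
\begin{equation}\label{sizes}
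k^{-C}\le\bar\rho\le k^{-c},\qquad T_*\ge k^{-C}.
\end{equation}

Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $\{|z|\le4\}$, all of whose positive powers are smooth. Fix a real $\phi\in C_c^\infty(\{|z|<\frac14\})$, $\phi\not\equiv0$. Take
\begin{equation}\label{data}
\rho_0=\bar\rho\,\chi\big(1+k^{-s-1}\phi\cos kz_1\big),\qquad W_0=k^{-s-2}\nabla(\phi\sin kz_1).
\end{equation}
Then $\|(n_0,m_0,W_0)\|_{X^s}\ls k^{-c}$. Suppose that, for arbitrarily large $k$, these data have a global regular solution satisfying \eqref{poly}. In the rescaled variables this implies
\begin{equation}\label{hyp}
\|(n,m,W)\|_{X^s}\ls T^{-C}.
\end{equation}
We will reach a contradiction on the time interval where $T\ge T_*/2$, to which we restrict from now on.

\subsection{A priori estimates}
\begin{lemma}\label{lowreg}
If $s$ is large, then $\|W\|_{W^{1,\infty}}\ls k^{-c}T^{c-1}$. The function $\varrho=m^2/\bar\rho$ is supported in a fixed ball, and satisfies $0\le\varrho\le2$ everywhere and $|\varrho-1|\ls k^{-c}$ for $|z|\le3$.
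\end{lemma}

\begin{proof}
As long as $\int_0^\tau\|\nabla W\|_{L^\infty}\le1$, the transport equations give $\|(n,m)\|_0\ls k^{-c}$. Let $\ell=\frac d2+2$. Interpolation with \eqref{hyp} yields $\|(n,m)\|_\ell\ls k^{-c}T^{-C/s}$. We insert this in
\[
\frac d{d\tau}\|W\|_0\ls\|\nabla W\|_{L^\infty}\|W\|_0+(a+b)\|(n,m)\|_\ell^2 .
\]
For large $s$ we get $\|W\|_0\ls k^{-c}T^{2c_2-1}$, where $c_2=\frac14\min\{1,A,B\}$. A second interpolation gives $\|W\|_\ell\ls k^{-c}T^{c_2-1}$, and this closes the bootstrap. The assertions on $\varrho$ follow by integration along characteristics.
\end{proof}

The flow stays irrotational. With $H(\varrho)=\frac\gamma{\gamma-1}\varrho^{\gamma-1}$, the equations read
\begin{equation}\label{bern}
\pa_\tau\varrho+\nabla\cdot(\varrho W)=0,\qquad\pa_\tau W+\nabla\Big(\tfrac12|W|^2+h^2a_kH(\varrho)-h^2b_k(h\Lambda)^{-\sigma}\varrho\Big)=0 .
\end{equation}
Let $\pi\in C_c^\infty(\R^d\setminus\{0\})$ be real and radial, with $\pi(\zeta)=1$ for $\frac14\le|\zeta|\le4$. Define $y=(y_1,y_2)$ by
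\[
y_1=\pi(hD)\varrho,\qquad y_2=k^2\pi(hD)\Delta^{-1}\nabla\cdot W,
\]
so that $\pi(hD)W=h^2\nabla y_2$. By \eqref{sizes} and \eqref{hyp},
\begin{equation}\label{ybound}
\|(\varrho,W)\|_{s-1}\ls k^C,\qquad\|y\|_0\ls k^{C-s}.
\end{equation}
Note that $h(a_k+b_k)^{1/2}\le\bar\rho^{\,\tg}a^{1/2}+\bar\rho^{1/2}b^{1/2}$, and that $a^{1/2}$ and $b^{1/2}$ are integrable on $[0,1]$. We can therefore fix $\vartheta\in(0,\frac14)$, independent of $s$ and $\sM_0$, such that
\begin{equation}\label{omega}
\omega(\tau):=k^{2\vartheta}\big(\|W\|_{L^\infty}+h(a_k+b_k)^{1/2}\big)\qquad\text{satisfies}\qquad\int\omega\,d\tau\ls k^{-\vartheta}.
\end{equation}
Let $f_<$ be a smooth truncation of $f$ to frequencies $\ls k^\vartheta$, and let $f_>=f-f_<$. Then
\begin{equation}\label{split}
\|(\varrho_>,W_>)\|_{L^\infty}\ls k^{C-\vartheta s},\qquad\|\pa_\tau\varrho_<\|_{L^\infty}+\|\nabla W_<\|_{L^\infty}\ls\omega,
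\end{equation}
and $\varrho_<=1+O(k^{-c})$ for $|z|\le2$.

We use the semiclassical Weyl calculus in the class $S_\vartheta$ of symbols $q(z,\zeta)$ whose derivatives of order $j$ are $O(h^{-\vartheta j})$; see \cite[Chapter 4]{Z12}. We need the following facts.
\begin{itemize}
\item The operators are bounded on $L^2$.
\item The symbol of a composition is the product of the symbols modulo $h^{1-2\vartheta}S_\vartheta$. Its asymptotic expansion is local, so symbols with separated supports compose to $O(h^\infty)$.
\item A symbol bounded below by $c>0$ gives an operator bounded below by $c/2$ for small $h$.
\end{itemize}
By Bernstein's inequality, $\varrho_<\in S_\vartheta$ and $W_<\in\|W\|_{L^\infty}S_\vartheta$. Put
\[
\Omega=\{|z|<1,\ |\zeta-e_1|<\tfrac14\},\qquad\Omega_0=\{|z|\le\tfrac14\}\times\{e_1\}.
\]
Choose $\Theta\in C_c^\infty(\{|z|<2,\ |\zeta-e_1|<\frac12\})$ with $0\le\Theta\le1$ and $\Theta=1$ on $\Omega$. Choose $\widetilde H\in C_c^\infty(0,\infty)$ equal to $H$ on $[\frac12,2]$. Let $\cA,\cB_1,\cB_2$ be the operators $\Theta^w\mathcal O\Theta^w+(1-\Theta^2)^w$, where $\mathcal O$ is, respectively,
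\[
-h^2\nabla\cdot(\varrho_<\nabla\,\cdot\,),\qquad\widetilde H'(\varrho_<),\qquad\pi(hD)(h\Lambda)^{-\sigma}.
\]
They are self-adjoint, have symbols in $S_\vartheta$, and lie between $c$ and $C$, with bounds depending only on $\sigma$ and $\gamma$. Finally, set
\[
\cB=a_k\cB_1-b_k\cB_2,\qquad\cT=\Theta^w(W_<\cdot\nabla)\Theta^w,\qquad\cL y=\big(\cT^*y_1+\cA y_2,\ -\cT y_2-\cB y_1\big).
\]
By \eqref{akbk}, we can fix $\eta_0$ small and then $L_0>1$ large, depending only on $d,\sigma,\gamma$, so that
\begin{equation}\label{signs}
-\cB\ge c\Gamma^2\quad\text{if }\tfrac12T_*\le T\le T_*,\qquad\cB\ge c(a_k+b_k)\quad\text{if }T\ge L_0T_* .
\end{equation}
The second range is empty when $T_*=1$. By a \emph{cutoff} we mean the quantization of a real symbol in $C_c^\infty(\Omega)$ that does not depend on $k$.

\begin{lemma}\label{para}
For every cutoff $\cP$, we have $\|\pa_\tau\cP y-\cP\cL y\|_0\ls k^{C-s-\vartheta s}$.
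\end{lemma}

\begin{proof}
The function $H(\varrho)-\widetilde H(\varrho)$ is bounded in $L^2$ and vanishes for $|z|\le3$, so it contributes $O(h^\infty)$ after $\cP$ is applied. Expand $\varrho W$, $\frac12|W|^2$ and $\widetilde H(\varrho)$ in \eqref{bern} to first order about $(\varrho_<,W_<)$. We use that $\|\cP f\|_0\ls k^{-j}\|f\|_j$ for every $j\ge0$.

The terms of order zero are $O(k^{C+\vartheta j})$ in $H^j$ for every $j$, so they contribute $O(h^\infty)$. By Moser's estimates, \eqref{ybound} and \eqref{split}, the quadratic remainders are bounded in $H^{s-1}$ by a constant times
\[
\|(\varrho_>,W_>)\|_{L^\infty}\|(\varrho,W)\|_{s-1}\ls k^{C-\vartheta s}.
\]
They therefore contribute $O(k^{C-s-\vartheta s})$.

The linear terms are $\varrho_>W_<+\varrho_<W_>$, $W_<\cdot W_>$ and $\widetilde H'(\varrho_<)\varrho_>$. Since $\pi=\Theta=1$ on $\Omega$, we may replace $(\varrho_>,W_>)$ by $(y_1,h^2\nabla y_2)$ and insert the factors $\Theta^w$, at a cost $O(h^\infty)$. The same applies to the Riesz term. What remains is $\cP\cL y$.
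\end{proof}

We next show that the wave packet stays near $\Omega_0$.

\begin{lemma}\label{local}
Let $\cP$ be a cutoff whose symbol equals $1$ near $\Omega_0$. Then $Y=\cP y$ satisfies
\[
\|\pa_\tau Y-\cL Y\|_0\ls k^{C(1+\sM_0)-s-\vartheta s}.
\]
\end{lemma}

\begin{proof}
Put $|f|^2=(a_k+b_k)\|f_1\|_0^2+\|f_2\|_0^2$. This norm agrees with $\|f\|_0$ up to factors $k^C$. We first estimate solutions of $\pa_\tau f=\cL f$.

For $T\ge L_0T_*$, the energy $\la\cB f_1,f_1\ra+\la\cA f_2,f_2\ra$ is equivalent to $|f|^2$, by \eqref{signs}. Its derivative is
\[
\la(\cB'+\cB\cT^*+\cT\cB)f_1,f_1\ra+\la(\cA'-\cA\cT-\cT^*\cA)f_2,f_2\ra .
\]
By \eqref{split} and the calculus, the operators $\cT+\cT^*$, $\cA'$, $\cB_i'$, $[\cT,\cA]$ and $[\cT,\cB_i]$ are $O(\omega)$. Also $|a_k'|+|b_k'|\le C(a_k+b_k)/T$. So the derivative is at most $(C/T+O(\omega))|f|^2$.

For $T\le L_0T_*$, we use instead the equivalent energy $\Gamma^2\|f_1\|_0^2+\|f_2\|_0^2$. Its derivative is at most $(C\Gamma+O(\omega))|f|^2$. Let
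\[
G(\tau)=\exp\Big(C\int_0^\tau\big(T^{-1}+\Gamma\,\mathbf 1_{\{T\le L_0T_*\}}\big)\Big),\qquad\text{so that}\qquad 1\le G\le k^{C(1+\sM_0)}.
\]
By Duhamel's formula, every $f$ satisfies
\begin{equation}\label{duh}
\sup_\tau\frac{|f|}G\ls|f(0)|+\int\frac{|\pa_\tau f-\cL f|}G\,d\tau .
\end{equation}

Let $\cP',\cP''$ be cutoffs such that the symbol of $\cP''$ equals $1$ near the support of the gradient of the symbol of $\cP'$. The calculus and the definition of $\omega$ give
\begin{equation}\label{nest}
|[\cP',\cL]y|\ls\omega|\cP''y|+O(h^\infty).
\end{equation}
Choose cutoffs $\cP_0,\dots,\cP_{j_0}$, with $j_0\ge s$, whose symbols are supported in $\Omega\setminus\Omega_0$. We require that each symbol equal $1$ near the support of the previous one, and that \eqref{nest} apply to the pair $(\cP,\cP_0)$. By \eqref{data}, $\cP_jy(0)=O(h^\infty)$. Let $\mathsf e_j=\sup_\tau|\cP_jy|/G$. Lemma \ref{para}, \eqref{duh}, \eqref{nest} and \eqref{omega} give
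\[
\mathsf e_j\ls k^{-\vartheta}\mathsf e_{j+1}+k^{C-s-\vartheta s}.
\]
Since $\mathsf e_{j_0}\ls k^{C-s}$ by \eqref{ybound}, it follows that $\mathsf e_0\ls k^{C-s-\vartheta s}$. One more application of Lemma \ref{para} and \eqref{nest} proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $Y$ be as in Lemma \ref{local}, and consider the complex number $q(\tau)=\la Y_1,Y_2\ra$. Its imaginary part is the wave action. By \eqref{data},
\[
Y(0)=\Big(\frac{k^{-s-1}}2,\ \frac{k^{-s}}{2i}\Big)\phi\,e^{ikz_1}+O(h^\infty).
\]
Hence $q_0:=|\operatorname{Im}q(0)|$ is comparable to $k^{-2s-1}$, and \eqref{ybound} gives
\begin{equation}\label{qbound}
|q|\ls k^Cq_0 .
\end{equation}
When we differentiate $q$, the terms containing $\cT$ cancel, and Lemma \ref{local} yields
\[
q'=\la\cA Y_2,Y_2\ra-\la Y_1,\cB Y_1\ra+O\big(k^{C(1+\sM_0)-\vartheta s}q_0\big).
\]
Once $\sM_0$ is fixed, we take $s_0$ so large that the error is $O(q_0/k)$ for all $s\ge s_0$. The first two terms are real, so $|\operatorname{Im}q|\ge q_0/2$ throughout. For $\frac12T_*\le T\le T_*$, it follows from \eqref{signs} and $\Gamma\ge1$ that
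\[
(\operatorname{Re}q)'\ge c\big(\|Y_2\|_0^2+\Gamma^2\|Y_1\|_0^2\big)-O(q_0/k)\ge c\Gamma|q|-O(q_0/k)\ge c\Gamma\big((\operatorname{Re}q)^2+q_0^2\big)^{1/2}.
\]
This time interval has length $T_*/2$. Therefore $\operatorname{arsinh}(\operatorname{Re}q/q_0)$ increases on it by at least $c\sM_0\log k$. By \eqref{qbound}, the increase is at most $C\log k$ for large $k$. Neither $c$ nor $C$ depends on $\sM_0$ or $s$, so the choice $\sM_0>C/c$ gives a contradiction. \qed

\appendix

\section{Data controlled by the sound speed alone}\label{app}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use \eqref{res} with the equation for $m$ removed and with $m^2$ replaced by $R(n)=(n/\kappa)^p$, where $p=1/\tg\ge2$. Recall the composition estimate
\begin{equation}\label{compo}
\|f^q\|_\mu\ls\|f\|_{L^\infty}^{q-1}\|f\|_\mu\qquad(f\ge0,\ q\ge1,\ \mu\ge0),
\end{equation}
which holds if $q\in\N$ or $\mu<q+\frac12$; see \cite{BDDN} and \cite[Lemma 2.3]{CJL}. Put $g=R'(n)$ and $w=g/(\tg n)$. Then $w$ is a constant multiple of $n^{p-2}$, and $\Dt w=-\tg(p-2)w\nabla\cdot U$. For bounded $n$, \eqref{A3} and \eqref{compo} give
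\begin{equation}\label{gR}
\|g\|_{s-\sigma}\ls\|n\|_{s-\sigma},\qquad\|R(n)\|_{L^1}+\|R(n)\|_\mu\ls\|n\|_r\|n\|_\mu\quad(0\le\mu\le s+1-\sigma).
\end{equation}

\medskip
\noindent$\bullet$ (A linear estimate for $\sigma<1$) Consider the first and third equations of \eqref{lin}, with $2mM$ replaced by $gN$. As in the repulsive case of \cite{CJL}, we use a weighted potential energy. For $j\in\{0,r\}$, let
\[
\widetilde E_j=a\|N\|_j^2+\|Z\|_j^2-\lambda b\int w|J^{j-\beta}N|^2\,dz .
\]
We differentiate as in Lemma \ref{linear}, with the same regularization. The pressure terms are estimated as there; for $j=0$ this is a plain integration by parts. Since $g=\tg wn$, the interaction terms add up to $2\lambda b$ times
\[
-\la[J^{j-\beta},g]N,J^{j-\beta}\nabla\cdot Z\ra+\tg\la wJ^{j-\beta}N,[J^{j-\beta},n]\nabla\cdot Z\ra+\la J^j\nabla(\Lambda^{-\sigma}-J^{-\sigma})(gN),J^jZ\ra .
\]
Lemma \ref{comm}(ii), with $k=j-\beta$, gives
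\[
\|[J^{j-\beta},g]N\|_{1-\beta}\ls\|g\|_{s-\sigma}\|N\|_j,\qquad\|[J^{j-\beta},n]\nabla\cdot Z\|_0\ls\|n\|_{s-\beta}\|Z\|_j .
\]
We also use \eqref{riesz}, \eqref{trcomm} and the equation for $w$. Apart from the term containing $b'$, the terms of $\widetilde E_j'$ that involve $b$ are then bounded by a constant times
\begin{equation}\label{berr}
b\Big(\|n\|_{s-\sigma}\|N\|_j\|Z\|_j+\|N\|_{j-\beta}\big(\|n\|_{s-\beta}\|Z\|_j+(1+\|W\|_s)\|N\|_{j-\beta}+\|F_1\|_{j-\beta}\big)\Big).
\end{equation}

\medskip
\noindent$\bullet$ (Temporal decay) Define $P$ by \eqref{PQ}, and assume $P\le1$. Then $\|W\|_s\le T^{\delta-1}$, and $\|n\|_r\ls\e$ as in \eqref{low}. Put
\[
Q=T^{B-2\delta}\int w|J^{r-\beta}\nabla n|^2\,dz\quad\text{if }\sigma<1,\qquad Q=0\quad\text{if }\sigma\ge1 .
\]
If $\sigma\ge1$, we treat the force as a source term. By \eqref{riesz}, \eqref{gR} and interpolation,
\[
\|\nabla\Lambda^{-\sigma}R(n)\|_s\ls\|n\|_r\|n\|_{s+1-\sigma}\ls\e^\sigma\|n\|_s^{2-\sigma}.
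\]
If $\sigma<1$, we treat the force as a source in the $H^r$ estimate of $(n,W)$, and we apply \eqref{berr} with $j=r$ to $\pa_i(n,W)$. By \eqref{sources}, $\|F_1\|_{r-\beta}\ls(1+\|W\|_s)\|n\|_{s-\beta}$, and interpolation gives
\[
\|n\|_{s-\sigma}\|n\|_s+\|n\|_{s-\beta}^2\ls\e^\sigma\|n\|_s^{2-\sigma}.
\]
Since $T^{B-2\delta}\|n\|_s^{2-\sigma}\le T^\alpha P^{1-\beta}$, in both cases we have $Q\ls\e^\sigma T^\alpha P^{1-\beta}$ and
\[
(P-\lambda Q)'\le\lambda\frac{B-2\delta}TQ+CT^{\delta-1}\big(P+\e^\sigma T^\alpha P^{1-\beta}\big).
\]
In cases (a) and (b), the first term on the right is nonpositive and $T^{\alpha+\delta-1}$ is integrable. In case (c) we have $\alpha\ge0$, and $(B-2\delta)T^{\alpha-1}$ is integrable. Thus in all cases
\[
P^*(\tau)\ls\e^2+\e^\sigma P^*(\tau)^{1-\frac\sigma2}+\int_0^\tau T^{\delta-1}P^* .
\]
Young's inequality and Gr\"onwall's lemma give $P\ls\e^2$, uniformly in $\nu$. This closes the bootstrap and proves \eqref{decay1}.

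\medskip
\noindent$\bullet$ (Existence and uniqueness) We show that Lemma \ref{diff} holds for the $L^2$ norm of $(N,Z)=(n_1-n_2,W_1-W_2)$. For $\sigma\ge1$ this follows from \eqref{diffsrc} and $\|\nabla\Lambda^{-\sigma}(R(n_1)-R(n_2))\|_0\ls\|N\|_0$. For $\sigma<1$, write $R(n_1)-R(n_2)=R'(n_1)N+R_2$. Then $|R_2|\ls N^2$ and
\[
\nabla R_2=\big(R'(n_1)-R'(n_2)\big)\nabla n_2-R''(n_1)N\nabla n_1,
\]
so $\|\nabla\Lambda^{-\sigma}R_2\|_0\ls\|N\|_0$. Hence \eqref{berr} with $j=0$ gives $\widetilde E_0(\tau)\le C\mathcal R+C\int_0^\tau\|(N,Z)\|_0^2$. The weighted term in $\widetilde E_0$ is absorbed by Young's inequality, since
\[
\|N\|_{-\beta}\le\|N\|_0^{1-\beta}\|N\|_{-1}^\beta,\qquad\|N(\tau)\|_{-1}\ls\int_0^\tau\|(N,Z)\|_0 .
\]
The second bound is \eqref{transp} for $\pa_\tau+V\cdot\nabla$, with all other terms regarded as sources. Gr\"onwall's lemma gives the difference estimate, and hence uniqueness.

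Existence now follows as in Section \ref{ssec:proof}, with the contraction carried out in $L^\infty L^2\cap L^2H^1$ and the limit $\nu\to0$ taken in $L^2$. By interpolation the limit $n$ is continuous in $H^{s-\beta}$, so $Q$ is continuous. The energy $P-\lambda Q$ is continuous as well. Therefore $(n,W)$ is continuous in $H^s$.
\end{proof}

\end{document}
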